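# On the Cost of Finite Delay and Finite Receiver Memory in Real-Time Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is encoded at rate $R$ and must be reproduced with delay $\Delta$ by a receiver with $S$ states. We determine how far the optimal distortion lies above the distortion-rate function $D(R)$. As $\Delta,S\to\infty$, the excess is
$$|D'(R)|\Big[(1+o(1))\frac{\ln\Delta}{2\Delta}+\Theta\Big(\frac1{\ln^2S}\Big)\Big].$$
This holds for partially observed memoryless sources, finite or Gaussian, under a non-degeneracy condition, and for finite Markov sources with positive transitions at small Hamming distortion. For symmetric sources the second term is $(1+o(1))\pi^2\sigma^2/(2\ln^2S)$, where $\sigma^2$ is the variance of the information density. The lower bounds apply to all codes, including tree, trellis and predictive codes with unlimited encoder memory.

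## I. Introduction

We first describe the system. Let $\{(x_t,y_t)\}$ be a stationary process, where $x_t$ is the source and $y_t$ is the observation of the encoder. At time $t$ the encoder sends a symbol $q_t$ from a finite set $\mathcal M_t$ over a noiseless channel. The alphabets are fixed in advance and have rate $R>0$ nats, meaning that
$$\sup_I\Big|\sum_{t\in I}\ln|\mathcal M_t|-R|I|\Big|<\infty, \tag{1}$$
where $I$ ranges over finite intervals of integers. We write $y_I=\{y_t,\ t\in I\}$.

**Definition I.1.** A $(\Delta,S)$-code consists of measurable encoding functions $q_t=Q_t(y_{[0,t]})$ and a receiver
$$m_{t+1}=g_t(m_t,q_t),\qquad v_{t-\Delta}=\gamma_t(m_t,q_t),$$
with $m_t\in\{1,\dots,S\}$ and $m_0=1$. Here $v_t$ is the estimate of $x_t$. The value $S=\infty$ means that the receiver has perfect recall. ⋄

For a non-negative cost function $c$, let
$$D^*(\Delta,S)=\inf\ \limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}E[c(x_t,v_t)],$$
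where the infimum is over all $(\Delta,S)$-codes. Without the two constraints, the optimum is the (indirect) distortion-rate function $D=D(R)$. The difference $D^*(\Delta,S)-D$ is the price of operating in real time, and it is the subject of this paper.

### A. Relevant literature

Witsenhausen [1] and Walrand and Varaiya [2] found the structure of optimal real-time encoders. Yüksel [3] extended these results to partially observed sources in general spaces, including decoding with finite delay. Gaarder and Slepian [4] posed the problem of optimal finite-state transmission systems. Asnani and Weissman [5] expressed coding with finite lookahead as an average cost control problem, and Wood, Linder and Yüksel [6] proved that stationary zero-delay codes are optimal. The state spaces in these formulations grow with the delay, and they do not reveal how fast the optimum approaches $D$.

That speed is known for block codes. Following Pilc [7], Zhang, Yang and Wei [8] showed that, for regular finite memoryless sources, the best code of length $n$ has excess $(1+o(1))|D'(R)|\ln n/(2n)$. Such a code has delay about $2n$ in our model. The converse in [8] does not cover codes with memory, for which a bound on the delay is not a bound on the block length.

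For receivers with $S$ states, the trellis coding bound of Viterbi and Omura [9] leads to an excess of order $\ln\ln S/\ln S$. Trellis coded quantization [10] is the practical form of these codes. We are not aware of an earlier converse of the correct order for either resource.

The constant in our memory term has the form predicted by Brunet and Derrida [11] for the slowdown of a front with finitely many particles. Bérard and Gouéré [12] proved this prediction for branching random walks with selection, building on Gantert, Hu and Shi [13]. We borrow from this literature the idea of counting paths confined to a strip, with small deviation estimates going back to Mogul'skii [14]. Merhav [15] noted the link between random tree codes and such models. These works concern independent random labels, whereas our converse must hold for every deterministic code.

### B. Contributions of the paper

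- The cost of delay is determined with its exact constant. With unlimited memory, delay $\Delta$ is worth as much as a block length of $\Delta$, and no more. The converse rests on the structural theorem of real-time coding.
- The cost of receiver memory is shown to be of order $1/\ln^2S$. For symmetric sources the constant is found, and the two costs are shown to add.
- A single family of sliding-window receivers meets both bounds.

Section II states the results. Section III introduces the random walk on which the proofs are based. Section IV gives applications and Section V concludes. The proofs are in the Appendix.

## II. Optimal Distortion with Finite Delay and Memory

### A. The sources considered

We treat four classes. In each, $-1/\lambda$ is the slope of the distortion-rate function at $R$.

**(S1) Finite memoryless sources.** The pairs $(x_t,y_t)$ are i.i.d., all alphabets are finite, and $c$ is arbitrary. We assume $D>D(\infty)$ and $D+R/\lambda<D(0)$. The second condition says that the distortion-rate function is not affine on $[0,R]$.

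**(S2) Gaussian memoryless sources.** The pairs $(x_t,y_t)\in\mathbb R^2$ are i.i.d., zero-mean, jointly Gaussian and correlated, and $c(x,v)=(x-v)^2$.

**(S3) Markov sources.** The process $x_t=y_t$ is a Markov chain on $N\ge2$ letters whose transition probabilities are all at least $p>0$. The cost is $c(x,v)=1_{\{x\ne v\}}$, and $0<D<p^2/8$.

**(S4) Symmetric sources.** The variables $x_t=y_t$ are i.i.d. and uniform on a compact metric abelian group, possibly finite. The cost is $c(x,v)=\rho(x-v)$, with $\rho$ continuous and non-constant. For $\lambda\in(0,\infty)$, let $z$ have density $e^{\psi-\lambda\rho(z)}$ with respect to the uniform law, where $\psi$ is the normalizing constant. Then $D=E[\rho(z)]$ and $R=\psi-\lambda D$. We put $\sigma^2=\lambda^2\operatorname{Var}\rho(z)$.

In all four classes $\{y_t\}$ is Markov, with kernel denoted by $P(dy'|y)$. The cost may be replaced by $d(y,v)=E[c(x_t,v)\mid y_t=y]$.

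### B. Revisiting the structure of optimal encoders

**Theorem II.1** (Witsenhausen [1]; see also [3, Section II-C]). Fix a receiver and a finite horizon. There is an optimal encoder for which $q_t$ is a deterministic function of $q_{[0,t-1]}$ and $y_{[t-\Delta,t]}$, with negative times omitted. ⋄

Indeed, this pair is a controlled Markov state, $q_t$ is an action from a finite set, and together they determine the cost $d(y_{t-\Delta},v_{t-\Delta})$. Backward induction gives the statement.

### C. Main results

**Theorem II.2.** For every source in (S1)–(S4) there are constants $0<\kappa_-\le\kappa_+<\infty$ such that, as $\min(\Delta,S)\to\infty$,
$$(1-o(1))\Big[\frac{\ln\Delta}{2\Delta}+\frac{\kappa_-}{\ln^2S}\Big]\le\lambda\big(D^*(\Delta,S)-D\big)\le(1+o(1))\Big[\frac{\ln\Delta}{2\Delta}+\frac{\kappa_+}{\ln^2S}\Big].$$
In particular, $D^*(\Delta,\infty)-D\sim|D'(R)|\ln\Delta/(2\Delta)$. ⋄

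**Theorem II.3.** For every source in (S4), as $\min(\Delta,S)\to\infty$,
$$D^*(\Delta,S)-D=\frac{1+o(1)}{\lambda}\Big[\frac{\ln\Delta}{2\Delta}+\frac{\pi^2\sigma^2}{2\ln^2S}\Big].\qquad\diamond$$

No relation between $\Delta$ and $S$ is assumed in either theorem.

**Remark II.1.** The least delay that permits an excess distortion $\epsilon$ is asymptotic to $\ln(1/\epsilon)/(2\lambda\epsilon)$. The least receiver memory is of order $\epsilon^{-1/2}$ bits. A block decoder that stores its codeword index uses order $\epsilon^{-1}\ln(1/\epsilon)$ bits. ⋄

**Remark II.2.** The optimal excess at delay $\Delta$ is attained asymptotically if and only if $\ln S$ grows faster than $\sqrt{\Delta/\ln\Delta}$. The receiver thus needs only a vanishing fraction of the data sent during one delay period. ⋄

## III. The Information Walk

From here on, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $\Delta$, $S$ or the code.

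### A. Properties common to the four classes

For a function $\psi$ specified below, define
$$j_t=\psi(y_{t-1},y_t)-\lambda d(y_t,v_t),\qquad J_I=\sum_{t\in I}j_t,\qquad W_I=J_I-R|I|.$$
Let $\operatorname{osc}_IW$ be the maximum of $|W_{I'}|$ over subintervals $I'\subset I$.

**Lemma III.1.** In each class there is a function $\psi$ with $E[\psi(y_{-1},y_0)]=R+\lambda D$ and the following properties.

(i) The measure $B_v(dy')=e^{\psi(y,y')-\lambda d(y',v)}P(dy'|y)$ does not depend on $y$ and has mass at most one. We write $B_{v_I}=\prod_{t\in I}B_{v_t}$.

(ii) For every interval $I$, string $v_I$, observation preceding $I$, and real number $w$,
$$B_{v_I}(w\le J_I\le w+1)\le C|I|^{-1/2}.$$

(iii) There is a stationary process $\{v_t\}$, generated from an i.i.d. sequence $\{u_t\}$, whose output through the memoryless channel $B$ has the law of $\{y_t\}$. Denote the joint law by $P^*$. In the memoryless classes, $v_t=u_t$. In (S3), for every $r$, $v_t$ is a function of $u_{[t-r,t]}$ outside a *failure event*. This event is determined by $u_{[t-r,t]}$ and has probability at most $e^{-cr}$.

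(iv) For all $k$, $E^*[(\operatorname{osc}_IW)^k]\le C_k|I|^{k/2}$.

(v) On an extension of the space there is a $\sigma$-field $\mathcal Z$, containing that of $\{y_t\}$, given which the $j_t$ are independent under $P^*$. Tilt the conditional law of each $j_t$ by $e^{\theta j_t}$. Call $I$ *regular* if, for every $|\theta|\le1/2$, the tilted variances over $I$ sum to at least $c|I|$ and the third absolute central moments sum to at most $C|I|$. Then $I$ is irregular with probability $O(|I|^{-k})$ for every $k$. ⋄

For any code, therefore,
$$-E[W_I]=\lambda\sum_{t\in I}\big(E[d(y_t,v_t)]-D\big). \tag{2}$$
The excess distortion is the downward drift of the walk $W$, divided by $\lambda$.

### B. Discussion: the origin of the two terms

This drift bounds the divergence rate between the receiver's posterior and the ideal posterior $B$. Under $B$ the walk diffuses freely, and each constraint obstructs the diffusion in its own way.

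By Theorem II.1, the posterior of an optimal code is the prior restricted by hard constraints of range $\Delta$. On a window of length $L$, a restricted prior is at divergence at least $\frac12\ln L-C$ from $B$. Windows separated by $\Delta$ symbols pay this cost separately.

A receiver with $S$ states can produce at most $CSe^{R|I|}$ strings on an interval $I$, so $W$ essentially never rises by more than $\ln S$. A walk with small drift must then spend most of its time in strips of width $\ln S$. Such confinement costs order $1/\ln^2S$ per step.

## IV. Application to Binary, Gaussian and Trellis Coded Quantization

For a fair binary source with Hamming cost and $0<D<1/2$, we have $\lambda=\ln\frac{1-D}{D}$. Theorem II.3 gives
$$D^*(\Delta,S)-D\sim\frac{\ln\Delta}{2\lambda\Delta}+\frac{\pi^2\lambda D(1-D)}{2\ln^2S}.$$

In the Gaussian class, let $s^2$ be the variance of $E[x_t|y_t]$ and let $D_0$ be the mean square error of this estimate. Theorem II.2 gives
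$$D^*(\Delta,S)=D_0+s^2e^{-2R}\Big[1+(1+o(1))\frac{\ln\Delta}{\Delta}+\Theta\Big(\frac1{\ln^2S}\Big)\Big].$$

The granular distortion of a trellis coded quantizer is modelled by a uniform source on $\mathbb R/\mathbb Z$ with squared distance as the cost. Here
$$\frac{D^*(\Delta,S)-D}{D}\sim\frac1{2\lambda D}\cdot\frac{\ln\Delta}{\Delta}+\frac{\sigma^2}{\lambda D}\cdot\frac{\pi^2}{2\ln^2S}.$$
As $R\to\infty$, both $\lambda D$ and $\sigma^2$ tend to $1/2$, so both prefactors tend to one. This gives the best possible speed at which a quantizer with $S$ states and delay $\Delta$ approaches the ultimate granular gain of 1.53 dB.

## V. Conclusion

For the sources considered, delay and receiver memory cost order $\ln\Delta/\Delta$ and $1/\ln^2S$, and both orders are attained by the same code. The delay constant is exact throughout. The memory constant is exact only for symmetric sources; for the others we do not know its value. General hidden Markov sources, and Markov sources at large distortion, are not covered, because their optimal backward channels need not be memoryless.

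## Appendix

We use the Berry–Esseen theorem, Donsker's theorem, and the following two standard facts.

**(F1)** (Kolmogorov–Rogozin inequality [16].) Suppose each of $k$ independent variables falls in any interval of length $\delta$ with probability at most $1-\delta$. Then their sum falls in any unit interval with probability at most $C_\delta k^{-1/2}$.

**(F2)** Standard Brownian motion stays in an open interval of length $w$ up to time $A$ with probability at most $Ce^{-\pi^2A/(2w^2)}$. Started in a fixed compact subinterval, it does so and ends in a fixed open subinterval with probability at least $ce^{-\pi^2A/(2w^2)}$, for all $A\ge A_0>0$. Here $c$ depends on the intervals and on $A_0$.

### A. Proof of Lemma III.1

**Class (S1).** Discard observations of probability zero. Let $Q$ be an optimal reproduction law, and put $\psi(y,y')=-\ln\sum_vQ(v)e^{-\lambda d(y',v)}$. The value of $E[\psi]$, (i) and (iii) are the optimality conditions for the rate-distortion function [17, Section 9.4].

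Suppose $B_v$ has mass one and $\psi-\lambda d(\cdot,v)$ is constant. The constant is then zero, so $R+\lambda D=\lambda E[d(y_0,v)]\ge\lambda D(0)$, which was excluded. Hence (F1) gives (ii) when at least half of the letters of $v_I$ have mass one. Otherwise $B_{v_I}$ has mass at most $e^{-c|I|}$.

Take $\mathcal Z=\sigma(\{y_t\})$. Some observation gives $j_t$ positive conditional variance, since otherwise $v_t$ would be independent of $y_t$ and $R=0$. A binomial tail bound gives (v).

**Class (S2).** Rescale so that $y_t=E[x_t|y_t]$. In the notation of Section IV, $\lambda=e^{2R}/(2s^2)$. Take $\psi(y,y')=R+\lambda D_0+y'^2/(2s^2)$. Then $B_v$ is normal with mean $v$ and variance $s^2e^{-2R}$, and (iii) holds with normal $v_t$.

Under $B_v$, $j_t$ is a quadratic in $y_t-v$ with a fixed non-zero leading coefficient. It falls in an interval of length $\delta$ with probability at most $C\sqrt\delta$, so (F1) gives (ii).

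Given $y_t$, each tilted law of $y_t-v_t$ is normal, with mean $O(|y_t|)$ and variance between $c$ and $C$. So $j_t$ has variance at least $c$ and third absolute central moment at most $C(1+|y_t|^3)$. This gives (v) with $\mathcal Z=\sigma(\{y_t\})$.

**Class (S4).** Take $\psi$ as in Section II and $v_t$ uniform. Under every $B_{v_I}$, and also under $P^*$ given $\{y_t\}$, the variables $j_t-R$ are i.i.d., bounded and centered, with variance $\sigma^2>0$. This gives (ii) and (v).

In these three classes $W$ has i.i.d. centered increments under $P^*$, with all moments finite. This gives (iv).

**Class (S3).** Put $\delta=D/(N-1)$ and
$$B_v(y)=\delta+(1-N\delta)1_{\{y=v\}},\qquad \lambda=\ln\frac{1-D}{\delta},\qquad \psi(y,y')=\ln\frac{1-D}{P(y'|y)}.$$
Then (i) holds. For (ii), condition on every other observation. Each remaining interior observation $y$ contributes a term $\ln B_v(y)-\ln P(y|a)-\ln P(b|y)$. This is non-constant in $y$ because $e^\lambda>p^{-2}$, so (F1) applies.

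For (iii), the inverse of $B$ is the signed kernel $(1_{\{v=y\}}-\delta)/(1-N\delta)$. Apply it to every letter of the chain with initial law $\nu$, and call the resulting signed law $Q_\nu$. It is linear in $\nu$, and
$$Q_\nu(v_1,\dots,v_n)=\frac{\nu(v_1)-\delta}{1-N\delta}\,Q_{\nu'}(v_2,\dots,v_n),\qquad \nu'=\frac{\nu(v_1)P(\cdot|v_1)-\delta\,\nu P}{\nu(v_1)-\delta}.$$
If all entries of $\nu$ are at least $p/4$, then $\delta\le\nu(v_1)p/2$. The first factor is then positive, and $\nu'$ is a probability vector with entries at least $p/2$. With $\nu_0$ the stationary law, we can write
$$\nu'=\tfrac p4\nu_0+\big(1-\tfrac p4\big)\nu'',$$
where $\nu''$ again has entries at least $p/4$.

Thus $Q_{\nu_0}$ is a stationary probability law that can be sampled sequentially. Before each letter, an independent coin resets the current vector to $\nu_0$ with probability $p/4$; otherwise $\nu''$ is used. Let $u_t$ consist of this coin and a uniform variable for drawing $v_t$. The failure event is that no reset occurs in $[t-r,t]$. This proves (iii). It also shows that the Shannon lower bound is tight, as first proved by Gray [18], so $E[\psi]=R+\lambda D$.

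Under $P^*$ the indicators $1_{\{y_t\ne v_t\}}$ are i.i.d., and the centered sums of $\psi$ differ from a martingale with bounded increments by a bounded amount. This gives (iv).

Finally, let $\{z_t\}$ be the process of (iii) for the larger distortion $p^2/8$. Symmetric channels compose and $B$ is invertible. So $\{v_t\}$ can be obtained by passing $\{z_t\}$ through a memoryless symmetric channel with positive entries. Given $\mathcal Z=\sigma(\{y_t,z_t\})$, the $v_t$ are independent, with all probabilities bounded below. Every interval is then regular. ⋄

### B. Proof of the lower bounds in Theorems II.2 and II.3

Write $K=\ln S$. Fix a receiver and a horizon $T$. We let $T\to\infty$ first, and omit terms that vanish in this limit.

Choose an encoder as in Theorem II.1 that minimizes the expected cost of $v_{[0,T-\Delta-1]}$. Set the last $\Delta$ estimates to a fixed letter. Then $v=v_{[0,T-1]}$ is a function of $q=q_{[0,T-1]}$, which is a function of $y=y_{[0,T-1]}$. By (2), it suffices to bound $\eta=-E[W_{[0,T-1]}]/T$ from below.

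**Step (i): A divergence identity.** By Lemma III.1(i) and (1),
$$E[\mathrm{KL}(P_{y|q}\|B_v)]=H(q)-E[J_{[0,T-1]}]+O(1)\le T\eta+O(1).$$
Let $L=\lfloor\Delta/\ln\Delta\rfloor$. Place *windows* of length $L$ in $[0,T-1]$, with $\Delta$ positions before and after each, at period $L+\Delta$. Let $F$ be the set of positions outside the windows.

By Theorem II.1, the event that $q$ takes a given value is an intersection of constraints, each involving at most $\Delta+1$ consecutive observations. No constraint meets two windows. Given $(q,y_F)$, the windows are therefore independent. The law $\mu_I$ of a window $I$ is its prior law $\hat P$ given $y_F$, conditioned on some set $A_I$. The chain rule gives
$$T\eta+O(1)\ge E[\mathrm{KL}(P_{y_F|q}\|B_{v_F})]+\sum_IE[\mathrm{KL}(\mu_I\|B_{v_I})]. \tag{3}$$
The first term on the right is non-negative, since $B_{v_F}$ has mass at most one.

**Step (ii): The windows.** The density $d\hat P/dB_{v_I}$ lies between $ce^{-J_I}$ and $Ce^{-J_I}$. In (S3) this uses the positivity of the transitions. Summing Lemma III.1(ii) over unit intervals gives $\hat P(J_I\ge w)\le Ce^{-w}L^{-1/2}$. Hence
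$$\mu_I(J_I\ge w)\le\frac{Ce^{-w}}{\sqrt L\,\hat P(A_I)},\qquad\text{and so}\qquad E_{\mu_I}[J_I]\le\ln\frac{1}{\sqrt L\,\hat P(A_I)}+C.$$
It follows that
$$\mathrm{KL}(\mu_I\|B_{v_I})\ge-\ln\hat P(A_I)-E_{\mu_I}[J_I]-C\ge\tfrac12\ln L-C.$$
The windows thus contribute at least $(1-o(1))\ln\Delta/(2\Delta)$ to $\eta$.

This finishes the proof if $\Delta<K^2\sqrt{\ln K}$, since then $K^{-2}=o(\ln\Delta/\Delta)$. It also finishes the proof if $\eta>K^{-3/2}$, since then $K^{-2}=o(\eta)$. Assume from now on that neither holds.

**Step (iii): The walk is confined.** On any interval $I$ the receiver can produce at most $CSe^{R|I|}$ strings. For each fixed string, $E[e^{J_I}]\le1$. Markov's inequality and a union bound give
$$P(W_I>w)\le Ce^{K-w}. \tag{4}$$

Fix $\epsilon\in(0,1/6]$ and $A\ge1$. Divide time into *cells* of length $\ell=\lceil AK^2\rceil$. Call a cell *narrow* if the oscillation of $W$ on it is at most $(1+2\epsilon)K$.

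Consider a group $G$ of $k=\lceil\epsilon^{-2}\rceil$ consecutive cells, and put $X=\max_{I\subset G}(W_I-(1+\epsilon)K)^+$. By (4), both $P(X>0)$ and $E[X]$ are $O(K^4e^{-\epsilon K})$.

Suppose $X=0$. The partial sums of $W$ in $G$ then stay within $(1+\epsilon)K$ of their running minimum. That minimum falls by at most $(1+\epsilon)K-W_G$ in total, and it falls by more than $\epsilon K$ in every cell that is not narrow. So, whatever the value of $X$, the number $n_G$ of cells in $G$ that are not narrow satisfies
$$\epsilon Kn_G\le(1+\epsilon)K-W_G+X+\epsilon Kk\,1_{\{X>0\}}.$$
Partition time into such groups. The average of $-E[W_G]$ over them is $k\ell\eta=O(\sqrt K)$. For large $K$, the expected fraction of cells that are not narrow is therefore at most $2\epsilon$.

**Step (iv): The cost of confinement.** Since $L+\ell=o(\Delta)$, all but a vanishing fraction of the cells lie in $F$ together with their preceding position. Let $M$ count the narrow cells among these. For large $K$, $E[M]\ge(1-3\epsilon)T/\ell$.

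Let $\beta<1$ bound the $B$-measure of the event that a cell is narrow, uniformly in the reproduction string and the preceding observation. Integrating over the cells from last to first gives $\int\beta^{-M}dB_{v_F}\le2^{T/\ell}$. The inequality $\mathrm{KL}(\mu\|B)\ge\int f\,d\mu-\ln\int e^fdB$, with $f=M\ln(1/\beta)$, yields
$$\frac1TE[\mathrm{KL}(P_{y_F|q}\|B_{v_F})]\ge\frac{(1-3\epsilon)\ln(1/\beta)-\ln2}{\lceil AK^2\rceil}. \tag{5}$$

By Lemma III.1(ii), a cell is narrow with measure at most $C/\sqrt A$. Take $\epsilon=1/6$, and $A$ so large that $\beta=1/16$ is admissible. Then (3) and (5) give the lower bound of Theorem II.2, with $\kappa_-=(\ln2)/A$.

In (S4), the increments of $W$ under $B$ are i.i.d. and centered, with variance $\sigma^2$. A narrow path lies in one of $O(1/\epsilon)$ strips of width $(1+3\epsilon)K$. By Donsker's theorem and (F2), for large $K$ we may take
$$\beta=C_\epsilon\exp\Big(-\frac{\pi^2\sigma^2A}{2(1+3\epsilon)^2}\Big).$$
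Letting $A\to\infty$ and then $\epsilon\to0$ in (5) gives $\kappa_-=\pi^2\sigma^2/2$. ⋄

### C. Proof of the upper bounds in Theorems II.2 and II.3

The encoder can always wait, and the receiver need not use all its states. Reducing $\Delta$ to $\lfloor K^{5/2}\rfloor$, or $K=\ln S$ to $\Delta^{3/4}$, changes the claimed bounds by a factor $1+o(1)$. We may therefore assume $K^{4/3}\le\Delta\le K^{5/2}$.

Fix $\epsilon\in(0,1/2)$ and set
$$H=(1-\epsilon)K/2,\qquad a=\lceil(H+K^{4/5})/R\rceil,\qquad n=\Delta-a-k_0.$$
Here $k_0=O(\ln\ln\Delta)$ is chosen so that any $k_0$ consecutive channel symbols can take more than $\lceil\ln^2\Delta\rceil$ values. Thus $n\sim\Delta$. Let $r=\lceil K^{3/4}\rceil$ in (S3), and $r=0$ otherwise.

Call an event *negligible* if its probability is $O(n^{-k})$ for every $k$. Write $W_t=W_{[1,t]}$. For $0\le b\le K^{2/3}$, define
$$\mathcal A_b=\big\{|W_t|\le H\text{ for all }t\le n,\quad|W_n+b|\le C_1\big\},$$
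where $C_1$ is the constant of the next lemma. We first bound the probability of $\mathcal A_b$ under $P^*$, and then show that a random code contains a string realizing it.

**Step (i): A bridge estimate.**

**Lemma A.1.** Condition on $\mathcal Z$. Let $I$ be an interval of large length $\ell$ whose two halves are regular, and let $\Sigma_1,\dots,\Sigma_\ell$ be the centered partial sums of $j_t$ over $I$. There is a constant $C_1$ such that, for $|w|\le c\ell$,
$$P^*\Big(|\Sigma_\ell-w|\le C_1,\ \max_t|\Sigma_t|\le|w|+C\sqrt\ell\ \Big|\ \mathcal Z\Big)\ge c\,\ell^{-1/2}e^{-Cw^2/\ell}.\qquad\diamond$$

**Proof.** Tilt by $e^{\theta\Sigma_\ell}$ so that $\Sigma_\ell$ has mean $w$. By regularity, $|\theta|\le C|w|/\ell$. All tilted increments have means of the same sign, so the mean of each $\Sigma_t$ lies between $0$ and $w$.

By the Berry–Esseen theorem, for $C_1$ large the tilted probability of $|\Sigma_\ell-w|\le C_1$ is at least $\ell^{-1/2}$. By the same theorem, the sum over either half falls in any interval of length $2C_1$ with probability at most $C\ell^{-1/2}$.

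By Kolmogorov's inequality, the partial sums within one half deviate from their means by more than $A\sqrt\ell$ with probability at most $C/A^2$. The other half is independent. Such a deviation therefore occurs together with $|\Sigma_\ell-w|\le C_1$ with probability at most $CA^{-2}\ell^{-1/2}$. For $A$ large, the event in the lemma has tilted probability at least $\frac12\ell^{-1/2}$.

On this event, the density of the original law with respect to the tilted law is at least $e^{-\theta\Sigma_\ell}\ge ce^{-Cw^2/\ell}$. ⋄

**Step (ii): The probability of confinement.**

**Lemma A.2.** There are an event $\mathcal T\in\mathcal Z$ with negligible complement and a $\mathcal Z$-measurable variable $\Gamma$ such that, on $\mathcal T$,
$$0\le\Gamma\le K^{2/3},\qquad P^*(\mathcal A_b\mid\mathcal Z)\ge e^{-\Gamma}\quad\text{for all }b\in[0,K^{2/3}].$$
Moreover,
$$E^*[\Gamma1_{\mathcal T}]\le\tfrac12\ln n+\kappa n/K^2+O(1)$$
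for a constant $\kappa$. In (S4) one may take $\kappa=\pi^2\sigma^2/(2(1-\epsilon)^2)+\epsilon$. ⋄

**Proof.** Let $\bar W_I=E^*[W_I\mid\mathcal Z]$. By Jensen's inequality, $\bar W$ satisfies the moment bounds of Lemma III.1(iv). Let $\mathcal T$ be the event that every subinterval of $[1,n]$ of length at least $\sqrt n$ is regular, and that $\operatorname{osc}_I\bar W\le n^{1/100}\sqrt{|I|}$ for every subinterval $I$. Its complement is negligible.

Let $h=c_0K$, with $c_0$ a small constant. Starting from $[1,n]$, repeatedly bisect every interval $I$ with $|I|>h^2$ or $\operatorname{osc}_I\bar W>h$. Let $\ell_1,\ell_2,\dots$ be the lengths of the final pieces. We work on $\mathcal T$.

*One piece.* Apply Lemma A.1 with $w=-b-\bar W_{[1,n]}$. Here $b\le C\sqrt n$, so $|w|=o(n)$, and also $|w|\le2h$. The resulting path satisfies $|W_t|\le Ch\le H$ if $c_0$ is small. We may take
$$\Gamma=\tfrac12\ln n+C+C\bar W_{[1,n]}^2/n.$$
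This is $O(n^{1/50})$ on $\mathcal T$, and its last term has bounded expectation.

*Several pieces.* Every piece has $ch^2n^{-1/50}\le\ell_i\le h^2$, so both of its halves are regular and $h=o(\ell_i)$. Require $W$ to end each piece except the last within $\sqrt{\ell_i}$ of zero, and to end the last within $C_1$ of $-b$. The displacements $w$ needed are at most $4h$ in absolute value. Lemma A.1 again keeps $|W_t|\le Ch\le H$.

For every piece except the last, we sum that lemma over order $\sqrt{\ell_i}$ disjoint targets, which cancels the factor $\ell_i^{-1/2}$. We may therefore take
$$\Gamma=\tfrac12\ln n+C\sum_ih^2/\ell_i.$$
On $\mathcal T$ the sum is $O(n^{1/25}\,n/K^2)=O(K^{3/5})$.

To bound its expectation, note that pieces whose parent is longer than $h^2$ contribute $O(n/h^2)$. An interval of length $\ell\le h^2$ is bisected with probability at most $C(\ell/h^2)^3$. A level of the bisection with lengths of order $\ell\le h^2$ thus contributes at most
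$$C\,\frac n\ell\cdot\frac{h^2}{\ell}\Big(\frac{\ell}{h^2}\Big)^3=C\,\frac n{h^2}\cdot\frac{\ell}{h^2}.$$
These terms sum to $O(n/K^2)$, which proves the general claim.

*Class (S4).* Here $W$ is, given $\mathcal Z$, a centered random walk with variance $\sigma^2$ per step. Fix a small $\delta>0$. If $n\le2\delta K^2$, Lemma A.1 applies directly and gives $\Gamma=\frac12\ln n+C$.

Otherwise reserve the last $\lfloor\delta K^2\rfloor$ steps. Cut the rest into pieces of length $\lceil AK^2\rceil$, together with one piece of length between $\delta K^2$ and $(A+2\delta)K^2$. On each piece, require the walk to stay in $(-H,H)$ and to end within $\sqrt\delta K$ of zero.

By Donsker's theorem and (F2), each full piece succeeds with probability at least $c\exp(-\pi^2\sigma^2A/(2(1-\epsilon)^2))$ for large $K$. This is uniform in the admissible starting points, and $c$ does not depend on $A$. Choose $A$ with $\ln(1/c)\le\epsilon A$. The exceptional piece succeeds with probability bounded below. On the reserved steps, Lemma A.1 gives probability at least $cn^{-1/2}$, and it keeps $|W_t|\le C\sqrt\delta K\le H$. Multiplying these bounds proves the claim. ⋄

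**Step (iii): A random sliding-window code.** A message is a string $q=(q_1,\dots,q_n)$ of consecutive channel symbols. By (1), the number $M$ of messages is of order $e^{nR}$.

The *window* of $q$ at $t\in[1,n]$ is its restriction to $[t-a,t+a]\cap[1,n]$. For $1-r\le t\le0$, use the window at $1$. For every $t$ and every value of the window at $t$, draw an independent copy of $u_t$. Each message then selects a sequence $u_t(q)$. Through Lemma III.1(iii), $u_{[t-r,t]}(q)$ determines a letter $v_t(q)$. On the failure event, $v_t(q)$ is a fixed letter.

**Lemma A.3.** Fix $y=y_{[0,n]}$ and $b\in[0,K^{2/3}]$. Suppose that
$$P^*(\mathcal A_b\text{ holds and no failure occurs in }[1,n]\mid y)\ge\tfrac14e^{-b}.$$
Then, with probability at least $c$, the random code contains a string that satisfies $\mathcal A_b$. ⋄

**Proof.** Let $w_t(q)=e^{j_t}$, evaluated at $v_t(q)$, and let $w_t(q)=0$ in case of failure. By Lemma III.1(iii), for every interval $I$,
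$$E\Big[\prod_{t\in I}w_t(q)\Big]\le C. \tag{6}$$
In the memoryless classes this expectation equals one. In (S3) it is at most $P(y_I)/\prod_{t\in I}P(y_t|y_{t-1})\le1/p$.

Put
$$\omega(q)=1_{\mathcal A_b}\prod_{t=1}^nw_t(q),\qquad \alpha=E[\omega(q)],\qquad Z=\sum_q\omega(q).$$
By Bayes' rule, when there is no failure, the $P^*$-law of $u_{[1-r,n]}$ given $y$ has density at most $Ce^{J_{[1,n]}}$ with respect to its prior. Hence $\alpha\ge ce^{-b}$.

Condition on the sequence $u(q)$, with $\omega(q)>0$, and let $J$ and $W$ refer to $q$. For a message $q'$, let $G\subset[1,n]$ be the set of times at which the windows of $q$ and $q'$ differ. If $G=[1,n]$, then $u(q')$ is independent of $u(q)$. Such messages contribute at most $M\alpha$ to the conditional mean of $Z$.

Otherwise let $G_1,G_2,\dots$ be the maximal intervals of $G$. Discard the first $r$ positions of each $G_i$ and the $r$ positions following it. Positions are discarded only in (S3), where $j_t$ is bounded. At the remaining positions outside $G$, we have $w_t(q')=w_t(q)$. At the remaining positions of $G_i$, $w_t(q')$ depends only on fresh variables indexed by $G_i$. By (6),
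$$E[\omega(q')\mid u(q)]\le e^{J_{[1,n]}}\prod_ie^{C(r+1)-J_{G_i}}.$$

Let $e_i\in\{1,2\}$ be the number of ends of $G_i$ that border on $[1,n]\setminus G$. The two messages agree on the $a$ positions of $G_i$ nearest to each such end. So at most $\prod_iCe^{R(|G_i|-e_ia)}$ messages $q'$ give the set $G$. Also, $\mathcal A_b$ implies $-W_{G_i}\le e_iH+b+C_1$. After summing over these messages, each $G_i$ contributes a factor of at most
$$\exp\big(C(r+1)+b+e_i(H-Ra)\big)\le\exp\big(CK^{3/4}-K^{4/5}\big)\le n^{-2}.$$
There are at most $n^2$ intervals. The products of these factors, summed over all $G\ne[1,n]$ including the empty set, are thus at most $(1+n^{-2})^{n^2}\le e$.

Since $J_{[1,n]}\le nR-b+C_1$, we obtain
$$E[Z\mid u(q)]\le M\alpha+CMe^{-b}\le CM\alpha.$$
Hence $E[Z^2]\le C(E[Z])^2$, and the Cauchy–Schwarz inequality gives $P(Z>0)\ge c$. ⋄

**Step (iv): Distortion, delay and memory.** By Markov's inequality, outside a negligible set of $y$ we have $P^*(\mathcal T\mid y)\ge1-1/n$, and the conditional probability of a failure in $[1,n]$ is at most $e^{-cK^{3/4}}$. For such $y$, put
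$$b(y)=E^*[\Gamma\mid y,\mathcal T]\le K^{2/3}.$$
By Lemma A.2 and Jensen's inequality, $P^*(\mathcal A_{b(y)}\mid y)\ge\frac12e^{-b(y)}$. The hypothesis of Lemma A.3 therefore holds for large $K$.

Draw $\lceil\ln^2\Delta\rceil$ independent codes, and add one more that consists of a constant string. The encoder selects the best string among all of them. Outside a negligible event, this string has $-W_n\le b(y)+C_1$. On that event we use the constant string, for which $E[W_n^2]=O(n^2)$, so the event contributes $o(1)$. Some realization of the codes thus satisfies
$$-E[W_n]\le(1+o(1))\big(\tfrac12\ln n+\kappa n/K^2\big). \tag{7}$$

Now operate with period $n+k_0$. In the period covering times $\tau+1-k_0,\dots,\tau+n$, the first $k_0$ source symbols are reproduced by a fixed letter, at cost $O(k_0)=o(\ln n)$. The other $n$ symbols are encoded as above.

The index of the selected code is sent at times $\tau+n+1,\dots,\tau+n+k_0$. The symbol $q_t$ is sent at time $\tau+n+k_0+t$. The estimate of $x_{\tau+t}$ depends only on the index and on $q_{[t-r-a,t+a]\cap[1,n]}$. It is therefore available with delay $n+k_0+a=\Delta$.

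The receiver stores the last $2a+r$ channel symbols and at most two indices. The logarithm of its number of states is at most
$$R(2a+r)+O(k_0)=(1-\epsilon)K+o(K)\le K.$$
So this is a $(\Delta,S)$-code. By (2) and (7),
$$\lambda\big(D^*(\Delta,S)-D\big)\le(1+o(1))\Big[\frac{\ln\Delta}{2\Delta}+\frac{\kappa}{K^2}\Big].$$
This completes the proof of Theorem II.2. In (S4), letting $\epsilon\to0$ gives $\kappa_+=\pi^2\sigma^2/2$, which completes the proof of Theorem II.3. ⋄
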